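\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Countability of spectra of Bernoulli convolutions]
{Countability of the spectra of Bernoulli convolutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sidorov and Solomyak proved that for a Pisot number $\theta$ the
Fourier coefficients of the Bernoulli convolution $\mu_\theta$ form a
set with countable closure, and that this persists under any rescaling
by $r\in\Q(\theta)$. We give a short self-contained proof. Take the
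moduli of the points of these closures, for all such $r$ together. The
resulting set $E$ satisfies $E\subset D\cup\Omega E$, where $D$ and
$\Omega$ are countable and $\Omega\subset[0,c]$ with $c<1$; hence it
is countable. We also recover their other theorems and characterize
the real $r$ for which the closure is countable.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

A Borel probability measure $\nu$ on $S^1=\R/\Z$ acts on each
$L^p(S^1)$ by convolution. Call this operator $T_\nu$. Its spectrum in
$L^2$ is the closure of $\Fk_\nu:=\{\wh\nu(n):n\in\Z\}$. By a theorem
of Sarnak \cite{Sar}, whenever this closure is of zero capacity, and
in particular whenever it is countable, one has
\begin{equation}\label{spec}
\operatorname{sp}(T_\nu,L^p)=\ov{\Fk_\nu},\quad 1<p<\infty.
\end{equation}

We are concerned with the {\em Bernoulli convolution} $\mu_\theta$,
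$\theta>1$, that is, the law of $\sum_{k\ge0}\pm\theta^{-k}$ with
independent fair signs. Its Fourier transform is
\begin{equation}\label{four}
\wh{\mu_\theta}(t)=\prod_{k=0}^\infty\cos(2\pi\theta^{-k}t),\quad t\in\R,
\end{equation}
and the values at the integers are the Fourier coefficients of its
projection to $S^1$. Salem \cite[Th.~II, p.~40]{Salem} showed that
$\wh{\mu_\theta}$ vanishes at infinity, so that (\ref{spec}) holds,
except possibly when $\theta$ is a {\em Pisot number}, i.e., an
algebraic integer whose other conjugates lie in the open unit disc.
Sarnak proved countability for $\theta=3$, noted that his method
covers all integers $\theta\ge3$, and asked about the remaining Pisot
numbers. Sidorov and Solomyak \cite{SS} gave the answer.

\begin{thm}[Sidorov--Solomyak]\label{main}
If $\theta$ is an irrational Pisot number, then the limit points of
the sequence $\{\wh{\mu_\theta}(n)\}_{n\in\Z}$ form a countably
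infinite set. Consequently, $\nu=\mu_\theta$ satisfies (\ref{spec}).
\end{thm}

They also treated rescaled copies of the measure. For $r>0$ write
\[
\Fk_r:=\{\wh{\mu_\theta}(rn):n\in\Z\},
\]
and let $A'=A^{(1)},A^{(2)},\dots$ be the successive derived sets of a
set $A\subset\R$.

\begin{thm}[Sidorov--Solomyak]\label{thm2}
For every Pisot number $\theta\ne2$ the following hold.
\begin{enumerate}
\item[(i)] If $r\in\Q(\theta)$, $r>0$, then $\ov{\Fk_r}$ is countable.
\item[(ii)] The set $\Fk_r'$ is a non-degenerate interval for almost
every $r>0$.
\end{enumerate}
\end{thm}

\begin{thm}[Sidorov--Solomyak]\label{deriv}
In the setting of Theorem~\ref{thm2}~(i), all the sets $\Fk_r^{(n)}$,
$n\ge1$, are countably infinite.
\end{thm}

Theorem~\ref{main} follows, since the set it describes lies between
$\Fk_1'$ and $\ov{\Fk_1}$. The main difficulty is in
Theorem~\ref{thm2}~(i), and the purpose of this note is to prove that
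statement more simply.

The proof in \cite{SS}, which builds on Sarnak's, starts from a
sequence $n_k$ with $|\wh{\mu_\theta}(rn_k)|\to a>0$ and examines the
integers nearest to $2rn_k\theta^{-j}$ at all scales $j$. These obey a
linear recurrence outside a bounded number of scales. The exceptional
scales are sorted into clusters, the recurrence is continued across
each cluster to get an asymptotic expansion of $n_k$, and the product
(\ref{four}) is then estimated block by block.

We look at the leading term of $rn_k$ only. Subtracting it divides $a$
by a number from a fixed countable subset of $[0,c]$, $c<1$, and
leaves a sequence of the same kind with another $r\in\Q(\theta)$. If
all $r$ are considered together, this one step proves the theorem.
No clusters, expansions or block estimates are needed.

\begin{rmk}
The compactness argument that produces the leading term is the one
Salem used for the theorem quoted above, and Lemma~\ref{pisot} is
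classical. Removing one profile at a time, each at a definite cost, is
a familiar scheme in concentration compactness; compare
\cite{BL,Lions}. A limiting form of Lemma~\ref{split}, namely
(\ref{produ}) below, appears in \cite[Section~4.2]{SS}, where it
serves to construct limit points. Our contribution is the direct
uniform estimate of Lemma~\ref{split} and its use in the opposite
direction, in Proposition~\ref{key}.
\end{rmk}

\section{Proof of countability}\label{count}

This section contains the whole proof of Theorem~\ref{thm2}~(i), and
hence of the countability assertion and of (\ref{spec}) in
Theorem~\ref{main}. The lower bounds, Theorems~\ref{deriv}
and~\ref{thm2}~(ii), are left to Section~\ref{other}.

Fix a Pisot number $\theta=\theta_1$ with conjugates
$\theta_2,\dots,\theta_m$, and let $\|x\|$ be the distance from $x$ to
$\Z$. Since $\theta_1^j+\dots+\theta_m^j\in\Z$ for $j\ge0$, we have
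\begin{equation}\label{trace}
\|z\theta^j\|\to0\quad\mbox{as } j\to+\infty,\quad z\in\Z[\theta].
\end{equation}
Put $f:=\wh{\mu_\theta}$ and $g:=|f|$. Both functions are even and
uniformly continuous. By (\ref{four}),
\[
f(y\theta^N)=\prod_{j\le N}\cos(2\pi y\theta^j),
\]
so $g(y\theta^N)$ is non-increasing in $N$, with limit
\[
\Phi(y):=\prod_{j\in\Z}|\cos(2\pi y\theta^j)|.
\]

The first lemma is due to Pisot and Vijayaraghavan (see
\cite[Chapter~VIII]{Cas}). We include the standard proof.

\begin{lemma}\label{pisot}
If $x\in\R$ and $\|x\theta^j\|\to0$ as $j\to+\infty$, then
$x\in\Q(\theta)$ and $\sum_{j\in\Z}\|x\theta^j\|<\infty$.
\end{lemma}

\begin{proof}
Write $x\theta^j=K_j+\delta_j$ with $K_j\in\Z$ and $\delta_j\to0$. Let
$P(X)=\sum p_iX^i$ be the minimal polynomial of $\theta$. The numbers
$\sum_i p_i\delta_{j+i}=-\sum_i p_iK_{j+i}$ are integers tending to
$0$, so they vanish for large $j$. For such $j$ we thus have
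$\delta_j=c_1\theta_1^j+\dots+c_m\theta_m^j$, and $c_1=0$ because
$\delta_j\to0$. Hence $\|x\theta^j\|$ decays exponentially as
$j\to+\infty$, as it obviously does when $j\to-\infty$. Next,
$Q(X)=P(X)/(X-\theta)=\sum q_iX^i$ has coefficients in $\Q(\theta)$
and vanishes at $\theta_2,\dots,\theta_m$. Therefore
$x\theta^jQ(\theta)=\sum_i q_iK_{j+i}\in\Q(\theta)$ for large $j$, and
$Q(\theta)\ne0$.
\end{proof}

\begin{lemma}\label{split}
If $\sum_{j\in\Z}\|2y\theta^j\|<\infty$, then, uniformly in $N\in\Z$,
\[
f\bigl((y+h)\theta^N\bigr)-f(y\theta^N)\,f(h\theta^N)\to0
\quad\mbox{as } h\to0.
\]
\end{lemma}

\begin{proof}
We have $\cos(u+v)-\cos u\cos v=-\sin u\sin v$, and
$|\prod a_j-\prod b_j|\le\sum|a_j-b_j|$ for $a_j,b_j\in[-1,1]$. So
for every $N$ the difference is at most
\[
\sum_{j\in\Z}|\sin(2\pi y\theta^j)|\,|\sin(2\pi h\theta^j)|
\]
in modulus. The $j$th term tends to $0$ with $h$ and is at most
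$\pi\|2y\theta^j\|$, so dominated convergence applies.
\end{proof}

Now let $I:=[\frac1{4\theta},\frac14]$ and define three subsets of
$[0,1]$:
\[
E:=\bigcup_{r\in\Q(\theta),\ r>0}\ov{g(r\Z)},\qquad
D:=\{0\}\cup g(\Q(\theta)),\qquad
\Omega:=\Phi(I\cap\Q(\theta)).
\]
The sets $D$ and $\Omega$ are countable. For $y\in I$ we have
$\Phi(y)\le\cos(2\pi y)$, whence
\begin{equation}\label{gap}
\Omega\subset[0,c],\qquad c:=\cos\frac{\pi}{2\theta}<1.
\end{equation}
Products and powers of sets are understood elementwise:
$AB=\{ab:a\in A,\ b\in B\}$.

\begin{prop}\label{key}
$E\subset D\cup\Omega E$.
\end{prop}

\begin{proof}
Let $a\in E\setminus D$. Then $a>0$, and $a=\lim g(rn_k)$ for some
positive $r\in\Q(\theta)$ and integers $n_k\ge0$. As $a\notin D$, we
have $n_k\to+\infty$. Write $rn_k=y_k\theta^{N_k}$ with $y_k\in I$ and
integers $N_k\to+\infty$, and pass to a subsequence along which
$y_k\to y\in I$. For each fixed $N$, monotonicity gives
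\[
g(y\theta^N)=\lim_k g(y_k\theta^N)\ge\lim_k g(y_k\theta^{N_k})=a.
\]
Thus $\Phi(y)\ge a>0$. The factors of $\Phi(y)$ must then tend to $1$,
that is, $\|2y\theta^j\|\to0$. By Lemma~\ref{pisot}, $y\in\Q(\theta)$
and Lemma~\ref{split} applies. Taking $h=y_k-y$ there, we get
\[
g(rn_k)=g(y\theta^{N_k})\,g(rn_k-y\theta^{N_k})+o(1),
\]
and so $g(rn_k-y\theta^{N_k})\to a/\Phi(y)$.

Choose $q\in\Nat$ with $qy/r\in\Z[\theta]$. By (\ref{trace}),
$y\theta^{N_k}=\frac rq\,\ell_k+o(1)$ for some integers $\ell_k$.
Since $g$ is uniformly continuous,
\[
\frac a{\Phi(y)}=\lim_k g\Bigl(\frac rq\,(qn_k-\ell_k)\Bigr)\in E.
\]
As $\Phi(y)\in\Omega$, this shows that $a\in\Omega E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}~(i)]
Iterating Proposition~\ref{key} and using (\ref{gap}), we obtain
\[
E\subset D\cup\Omega D\cup\dots\cup\Omega^{M-1}D\cup[0,c^M]
\]
for every $M\ge1$. Since $c^M\to0$ and $0\in D$,
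\begin{equation}\label{final}
E\subset\bigcup_{M\ge0}\Omega^MD.
\end{equation}
Hence $E$ is countable, and so is $\ov{\Fk_r}\subset E\cup(-E)$.
\end{proof}

\section{Proofs of other results}\label{other}

From now on $\theta\ne2$. Both proofs in this section follow the plan
of \cite[Section~4]{SS}. In the first we add an explicit check that
the approximating values differ from their limit.

\subsection{Proof of Theorem~\ref{deriv}}\label{sub1}
The sets $\Fk_r^{(n)}$ lie in the countable set $\ov{\Fk_r}$, and a
finite set has empty derived set. So it is enough to show that none of
them is empty.

Choose $q\in\Nat$ with $q/r\in\Z[\theta]$, and let
$\Lambda:=q\Z[\theta]$. For $z\in\Z[\theta]$ put
\[
\varphi(z):=\prod_{j\in\Z}\cos(2\pi z\theta^j)
=\lim_{N\to+\infty}f(z\theta^N).
\]
By (\ref{trace}) and Lemma~\ref{pisot} the product converges
absolutely, so it vanishes only if a factor does. If $z\in\Lambda$,
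then the distance from $z\theta^N$ to $r\Z$ tends to $0$, by
(\ref{trace}). Hence $S:=\ov{\varphi(\Lambda)}\subset\ov{\Fk_r}$, and
$S^{(n)}\subset\Fk_r^{(n)}$ for $n\ge1$. Lemma~\ref{split} with $y=z$,
$h=w\theta^{-k}$ and $N\to+\infty$ gives
\begin{equation}\label{produ}
\lim_{k\to+\infty}\varphi(z\theta^k+w)=\varphi(z)\varphi(w),
\quad z,w\in\Lambda.
\end{equation}
Thus $S$ is closed under multiplication.

\begin{lemma}\label{nonzero}
There is a positive integer $z\in\Lambda$ with $\varphi(z)\ne0$. For
any such $z$, the number $s:=\varphi(z)^2$ belongs to $S'$.
\end{lemma}

\begin{proof}
We need $4z\theta^j$ not to be an odd integer for any $j\in\Z$. If
$\theta$ is irrational, take $z=q$: for $j\ne0$ the number $\theta^j$
differs from its conjugate $\theta_2^j$, so it is irrational. If
$\theta\ge3$ is an integer, choose $a>b\ge0$ with
$\theta^a\equiv\theta^b\pmod{2q}$ and take $z=(\theta^a-\theta^b)/2$.
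Then $4z\theta^j=2(\theta^{a-b}-1)\theta^{j+b}$ is even for $j\ge-b$,
and is not an integer for $j<-b$, because $\theta\nmid2$.

By (\ref{produ}), both sequences
$s_k^\pm:=\varphi(z\theta^k\pm z)\in S$ tend to $s$. With
$u_j:=2\pi z\theta^j$, the addition formula gives
\[
s_k^+s_k^-=s^2\prod_{j\in\Z}\bigl(1-\tan^2u_{j+k}\,\tan^2u_j\bigr).
\]
Since $\tan u_j\to0$ as $|j|\to\infty$, for large $k$ all the factors
lie in $(0,1]$, and those with $j$ sufficiently negative are less than
$1$. So for large $k$ at least one of $s_k^\pm$ differs from $s$.
\end{proof}

Take $s_k\in S\setminus\{0,s\}$ with $s_k\to s$. Multiplication by
$s_k$ is a homeomorphism of $\R$ which maps $S$, and therefore each
$S^{(n)}$, into itself. If $s^n\in S^{(n)}$, then the points
$s_ks^n\ne s^{n+1}$ lie in $S^{(n)}$ and tend to $s^{n+1}$, so
$s^{n+1}\in S^{(n+1)}$. By induction, $s^n\in S^{(n)}$ for all
$n\ge1$. \qed

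\subsection{Proof of Theorem~\ref{thm2}~(ii)}
The set $J:=\bigcap_{T>0}\ov{f([T,\infty))}$ is a nested intersection
of compact intervals. It contains $0$, because $f(\theta^N/4)=0$ for
$N\ge0$, and it contains the non-zero number $\varphi(z)$ given by
Lemma~\ref{nonzero} with $r=q=1$. So $J$ is a non-degenerate interval.
Clearly $\Fk_r'\subset J$ for every $r>0$.

Given $b\in J$, choose $t_i$ with $t_{i+1}\ge t_i+1$ and $f(t_i)\to b$.
For any real sequence with gaps at least $1$, the sequence
$\{\alpha t_i\}$ is uniformly distributed modulo $1$ for a.e.\
$\alpha$ \cite[Chap.~1, Cor.~4.3]{KN}. Hence for a.e.\ $r>0$ we have
$\liminf\|t_i/r\|=0$, and then $b\in\ov{\Fk_r}$ by uniform continuity.
Letting $b$ run over a countable dense subset of $J$, we get
$J\subset\ov{\Fk_r}$, and so $J=J'\subset\Fk_r'$, for a.e.\ $r>0$. \qed

\section{Concluding remarks}

\noindent\textbf{1.} By (\ref{gap}) and (\ref{final}), for
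$r\in\Q(\theta)$ every non-zero $a\in\ov{\Fk_r}$ satisfies
\[
|a|=\Phi(y_1)\cdots\Phi(y_M)\,|\wh{\mu_\theta}(t)|,\qquad
0\le M\le\frac{\log|a|}{\log c},
\]
with $y_1,\dots,y_M,t\in\Q(\theta)$. Thus the short proof also yields
the product form of the limit points found in \cite[Lemma~3.2]{SS}.

\medskip\noindent\textbf{2.} The same argument decides for exactly
which real $r$ the closure is countable. For $\xi\in\R$ let
$C(\xi)$ be the set of all $t\in\R$ such that
$\liminf_{N\to+\infty}\|\xi\theta^N-t\|=0$.

\begin{prop}
Let $\theta\ne2$ be a Pisot number and $r>0$. Then $\ov{\Fk_r}$ is
countable if and only if $C(1/r)$ is countable.
\end{prop}

\begin{proof}
We have $C(\xi+\eta)\subset C(\xi)+C(\eta)$, $C(\theta\xi)=C(\xi)$ and
$C(\xi/q)\subset q^{-1}C(\xi)$ for integers $q\ne0$. So the numbers
$\xi$ with $C(\xi)$ countable form a vector space over $\Q(\theta)$.

Suppose that $C(1/r)$ is countable. Then the sets $rC(y/r)$,
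$y\in\Q(\theta)$, generate a countable additive group $G\supset r\Z$.
Redefine $E:=\bigcup_{t\in G}\ov{g(t+r\Z)}$ and $D:=\{0\}\cup g(G)$.
The first paragraph of the proof of Proposition~\ref{key} applies with
$t+rn_k$ in place of $rn_k$. Along a further subsequence,
$y\theta^{N_k}=t'+r\ell_k+o(1)$ with $t'\in rC(y/r)$ and
$\ell_k\in\Z$, so $a/\Phi(y)\in\ov{g(t-t'+r\Z)}\subset E$. Thus
$E\subset D\cup\Omega E$, and countability follows as before.

Suppose that $C(1/r)$ is uncountable, and take $z\in\Nat$ with
$\varphi(z)\ne0$. Then $C(z/r)$ is uncountable too. For
$t\in rC(z/r)$ there are integers $n_k$ and $N_k\to+\infty$ with
$rn_k=z\theta^{N_k}-t+o(1)$, and Lemma~\ref{split} gives
$f(rn_k)\to\varphi(z)f(t)$. Being real-analytic and non-constant, $f$
takes each value at most countably often. So these limits form an
uncountable set.
\end{proof}

For example, let $1/r=\sum_k\theta^{-m_k}$, where $m_1<m_2<\cdots$ are
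integers with $m_{k+1}-m_k\to\infty$. Since
$\sum_{j\in\Z}\|\theta^j\|<\infty$, every point of $C(1/r)$ is
congruent modulo $1$ to $0$ or to an integer power of $\theta$. Hence
the null set excluded in Theorem~\ref{thm2}~(ii) is uncountable.

\end{document}
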